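\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\definition}[1]{{\it #1}}
\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\hcf}{hcf}

\begin{document}

\title{Moduli spaces of vector bundles over $\PP$\\ by generic matrix reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schofield proved that a moduli space of vector bundles over $\PP$ is
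birational to a space of tuples of $h$ by $h$ matrices modulo
simultaneous conjugation, where $h$ is the divisibility of the class of
the bundles in the Grothendieck group. His proof depends on his
birational classification of quiver moduli. We give a short direct
proof. It consists of one induction, which carries out Euclid's
algorithm on the block sizes of a general matrix. It applies to any
finite dimensional bimodule over a finite dimensional algebra whose
general element commutes only with scalars, and so it proves the
theorem on quivers as well.
\end{abstract}

\section{Introduction}
\label{intro}

Our aim is to simplify the proof of the main theorem of \cite{plane}.
That theorem identifies a moduli space of sheaves on $\PP$ with natural
cohomology, birationally, with a space of tuples of matrices modulo
simultaneous conjugation. Schofield proves it by passing to a quiver
with relations and making a sequence of Kronecker reductions, which end
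in an appeal to the main theorem of \cite{quiver}. The proof of the
latter has three stages of its own: a construction of test
representations for Kronecker quivers, a decomposition theorem for Schur
roots, and a study by reflection functors of quivers with two vertices
and loops. Schofield suggests in \cite{quiver} that a better proof
should exist. We know of no other proof of either theorem in full
generality. The one given here assumes no result of these two papers and
nothing about roots, reflection functors or general representations of
quivers.

The general sheaf is the cokernel of a general matrix of forms, so we
have to classify a general block matrix under certain row and column
operations. We take one block at a time. If the block can be cleared by
means of earlier ones, we clear it. If its rows and columns can be
changed independently, we bring it to the form $(I\ 0)$ or its
transpose; this subtracts one block size from another. A block acted on
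by conjugation, a \definition{loop}, is kept as a parameter. The one
difficulty is that a loop uses up operations which a later rectangular
block may need. When this happens we reverse the order. The rectangular
block and at most two loops form a problem of their own, in which we may
reduce the rectangular block first, and this makes it a smaller instance
of the statement being proved.

Most of the individual moves are old. The first two are the
regularisation and edge reduction of the theory of matrix problems
\cite{Drozd}, and are steps of Belitskii's algorithm
\cite{Sergeichuk}. Diagonalising one of several generic matrices goes
back to Procesi \cite{Procesi}, and the resolutions we use are of the
kind introduced by Gaeta \cite{Gaeta}. Lemma \ref{noname} is the
no-name lemma, and lemma \ref{rank} is a form of the known computation
of the index of a generic algebra \cite{Merkurjev}. Quivers with two
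vertices and loops, and the removal of superfluous arrows from them,
appear in \cite{quiver}. We follow Hoffmann \cite{Hoffmann} in using
stacks to carry a Brauer class through an induction. What we add is the
class of problems defined in section \ref{term}, which is closed under
generic reduction, and the reversal of order which takes the reduction
past the loops.

Section \ref{reduce} contains the induction, and section \ref{modp2}
applies it to sheaves.

\section{Terminology}
\label{term}

The ground field $k$ is algebraically closed, and our arguments do not
depend on its characteristic. The stacks in this section and the next
are smooth, irreducible and of finite type, and the automorphism group
of each object is the unit group of an algebra, its endomorphism
algebra. A stack is \definition{Schur} if this algebra is $k$ for a
general object. We write $\cX\sim\cX'$, and call the stacks
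\definition{birational}, if there is an isomorphism between dense open
substacks that respects the scalar automorphisms. Birational stacks have
the same field of rational functions; for a quotient $[Y/G]$ this field
is $k(Y)^{G}$.

We pass to dense open substacks without comment. Thus a
\definition{bundle} is a vector bundle on some dense open substack, and
kernels, images and cokernels of maps of bundles are bundles which may
be computed on general fibres. The total space of $E$ is $\Tot(E)$. A
pullback keeps the name of the original.

\begin{lemma}
\label{noname}
Let $E$ be a bundle of rank $r$ over $\cX$ on which the automorphism
group schemes act trivially. Then $E\cong\cO^{r}$, and so
$\Tot(E)\sim\Aff^{r}\times\cX$.
\end{lemma}
\begin{proof}
A dense open substack of $\cX$ is a gerbe over a variety $Z$
\cite[11.5]{LMB}; that is, it is a classifying stack locally on $Z$ in
the flat topology. Hence $E$ descends to a vector bundle on $Z$, which
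is trivial on a dense open subset.
\end{proof}

Let $A$ be a vector space of dimension $n\geq1$ and let $x$ be an
endomorphism with distinct eigenvalues. Then
\begin{equation}
\label{split}
\End(A)=k[x]\oplus[x,\End(A)],
\end{equation}
the summands being the diagonal and the off-diagonal matrices in an
eigenbasis. A \definition{vertex} of \definition{dimension} $n$ and
\definition{type} $e\in\{0,1,2\}$ is the stack $\cV_{e}(n)$ described
in the following table.
\begin{center}
\begin{tabular}{cll}
type & objects & general endomorphism algebra\\ \hline
$0$ & $A$ & $\End(A)$\\
$1$ & $(A,x)$ & $k[x]$\\
$2$ & $(A,x,y)$ with $y\in[x,\End(A)]$ & $k$
\end{tabular}
\end{center}
The last entry holds because a diagonal matrix that commutes with a
general off-diagonal matrix is scalar. Note that $\cV_{2}(n)$ has
dimension $n^{2}-n$ as a stack.

A \definition{base} is a finite product
\begin{equation*}
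\cB=\Aff^{t}\times\prod_{i}\cV_{e_{i}}(n_{i}).
\end{equation*}
Its \definition{size} is $\sum_{i}n_{i}$ and its \definition{depth} is
$\hcf_{i}(n_{i})$. It carries the tautological bundles $A_{i}$ and the
bundle $\Sigma=\prod_{i}\Sigma_{i}$ of endomorphism algebras, where
$\Sigma_{i}\subset\End(A_{i})$ is given by the table. A
\definition{bimodule over $\cB$} is a bundle $N$ of $\Sigma$-bimodules
such that each automorphism $g\in\Sigma_{b}^{\times}$ of an object $b$
acts on the fibre $N_{b}$ by $v\mapsto gvg^{-1}$. Examples are
$\Sigma_{i}$ and $\Hom(A_{i},A_{j})$. The bimodules over $\cB$ form an
abelian category in which every object has finite length.

A \definition{matrix problem} $(\Lambda,c+M)$ over $\cB$ consists of
\begin{itemize}
\item a bundle of algebras $\Lambda=\Sigma\oplus J$, in which $\Sigma$
is a unital subalgebra and $J$ is a nilpotent ideal;
\item bundles of $\Lambda$-bimodules $M\subset N$;
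\item a section $c$ of $N$ such that $[J,c]\subset M$.
\end{itemize}
We require that the actions of $\Sigma$ make $\Lambda$ and $N$ bimodules
over $\cB$. One should think of $c$ as the part of a matrix already
dealt with, and of $M$ as the blocks that remain. The bundle $N$ serves
only to contain them, and will change only by pullback. A section is
fixed by automorphisms, so $c$ commutes with $\Sigma^{\times}$ and hence
with $\Sigma$. For $a\in J$ and $m\in M$ we have
\begin{equation}
\label{act}
(1+a)(c+m)(1+a)^{-1}=c+m+[a,c+m](1+a)^{-1},
\end{equation}
so the group scheme $1+J$ over $\cB$ acts on the affine bundle $c+M$.
The \definition{stack of the problem} is the quotient
\begin{equation*}
\cX=[(c+M)/(1+J)].
\end{equation*}
Its points are the pairs $(b,z)$ with $b$ in $\cB$ and
$z\in c_{b}+M_{b}$, and an isomorphism from $(b,z)$ to $(b,z')$ is a
unit $g$ of $\Lambda_{b}$ such that $gzg^{-1}=z'$.

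\section{General elements of bimodules}
\label{reduce}

In this section we show that a matrix problem whose stack is Schur can
be reduced to a single vertex. We first determine the blocks of which a
bimodule over a base $\cB$ is made.

\begin{lemma}
\label{rank}
If $i\neq j$, the only subbundles of $\Hom(A_{i},A_{j})$ are zero and
the whole.
\end{lemma}
\begin{proof}
Let $G=\prod_{l}Gl_{n_{l}}$ act on the vector space
$Y=\Aff^{t}\times\prod_{l}\Mat_{n_{l}}^{e_{l}}$, trivially on $\Aff^{t}$
and by conjugation on the matrices. Replacing the pair $(x,z)$ by
$(x,[x,z])$ at each vertex of type $2$ gives a dominant rational map
from $[Y/G]$ to $\cB$. Pull back a subbundle of rank $r$, and let $P$ be
the $k[Y]$-module of polynomial maps $Y\to\Hom(k^{n_{i}},k^{n_{j}})$
whose general value lies in it. Then $P$ is finitely generated,
$G$-stable and of rank $r$. It has a finite free resolution near the
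origin, so
\begin{equation*}
r=\sum_{q}(-1)^{q}\dim\Tor_{q}^{k[Y]}(P,k),
\end{equation*}
where $k$ is the residue field at the origin. The Koszul complex shows
that each of these groups is a rational representation of
$Gl_{n_{i}}\times Gl_{n_{j}}$ on which a pair of scalars
$(\lambda,\mu)$ acts as $\lambda^{-1}\mu$. A composition factor is a
tensor product $W\otimes W'$ of representations of the two factors. The
scalar $\mu$ acts on $\det W'$ as $\mu^{\dim W'}$, and every character
of $Gl_{n_{j}}$ is a power of the determinant, so $n_{j}$ divides
$\dim W'$. In the same way $n_{i}$ divides $\dim W$. Therefore
$n_{i}n_{j}$ divides $r$.
\end{proof}

\begin{lemma}
\label{blocks}
Every bimodule over $\cB$ is a direct sum of simple ones. Each simple
bimodule is isomorphic to some $\Sigma_{i}$, to $[x_{i},\End(A_{i})]$
for a vertex $i$ of type $1$, or to $\Hom(A_{i},A_{j})$ with $i\neq j$.
\end{lemma}
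\begin{proof}
Let $N$ be a bimodule and put $A=\oplus_{i}A_{i}$. Let $H$ be the bundle
whose fibre at $b$ consists of the $\Sigma_{b}$-bimodule maps
$\End(A_{b})\to N_{b}$. The algebra $\Sigma_{b}$ is a product of matrix
algebras acting faithfully on $A_{b}$, so its bimodules are semisimple
and every simple one occurs in $\End(A_{b})$. Hence the evaluation map
$H\otimes\End(A)\to N$ is onto. Bimodule maps commute with conjugation,
so $H$ is trivial by lemma \ref{noname}. Thus $N$ is a quotient of a sum
of copies of $\End(A)$, and it is enough to decompose $\End(A)$ into
simple bimodules from the list.

Lemma \ref{rank} deals with the summands $\Hom(A_{i},A_{j})$ for
$i\neq j$. Consider $\End(A_{i})$. For type $0$ this is $\Sigma_{i}$,
whose fibres are simple. For type $2$ it is a sum of copies of
$\Sigma_{i}=\cO$, by lemma \ref{noname}. For type $1$ we claim that the
non-zero summands in (\ref{split}) are simple. Pull back along the map
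to $\cV_{1}(n_{i})$ from the variety of diagonal matrices with distinct
entries. Each fibre of a sub-bimodule is then spanned by a set of matrix
units. By irreducibility this set does not depend on the point, and so
it is stable under conjugation by permutation matrices. These act
transitively on the diagonal units and on the off-diagonal units, which
proves the claim.
\end{proof}

The next lemma concerns the small problems in which we shall reverse the
order of reduction.

\begin{lemma}
\label{small}
Let $\cQ$ be the total space of $\Hom(A_{1},A_{2})$ over
$\cV_{e_{1}}(n_{1})\times\cV_{e_{2}}(n_{2})$. Suppose that both vertices
have type $1$, or that one has type $1$ and the other has type $0$ and
strictly smaller dimension. Then $\cQ$ is Schur.
\end{lemma}
\begin{proof}
Let $s\colon A_{1}\to A_{2}$ be general, and choose an eigenbasis at
each vertex of type $1$. If both have type $1$, an endomorphism is a
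pair of diagonal matrices $D,D'$ with $sD=D's$. No entry of $s$ is zero,
so $D$ and $D'$ are the same scalar. If $e_{1}=0$, choose the basis of
$A_{1}$ so that $s=\binom{I}{s'}$, where no entry of $s'$ is zero. An
endomorphism acts on $A_{2}$ by a diagonal matrix $D\oplus D'$. It must
then act on $A_{1}$ by $D$, and $s'D=D's'$, so again it is scalar. The
case $e_{2}=0$ follows by transposition.
\end{proof}

We can now carry out the reduction.

\begin{lemma}
\label{reduction}
Let $\cX$ be the stack of a matrix problem $(\Lambda,c+M)$ over a base
$\cB$ of depth $h$. If $\cX$ is Schur, then
$\cX\sim\Aff^{t}\times\cV_{e}(h)$ for some $t$ and $e$.
\end{lemma}
\begin{proof}
We use induction on the size of $\cB$ and, for a given size, on the rank
of $M$. If $M=0$, the endomorphism algebras of $\cX$ are the fibres of
$\Lambda$. So $\Lambda$ has rank $1$, which means that $J=0$, that $\cB$
has one vertex and that $\cX=\cB$.

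Let $M\neq0$. It is enough to find a problem which comes earlier in the
induction, has the same depth, and has a stack birational to $\cX$.
Since $J$ is nilpotent, $JM+MJ\neq M$. By lemma \ref{blocks} there is a
decomposition of bimodules over $\cB$
\begin{equation*}
M=M'\oplus S,\qquad JM+MJ\subset M',\qquad S\text{ simple}.
\end{equation*}
In particular $M'$ is a $\Lambda$-bimodule. For $a\in J$ let
$\partial a$ be the component of $[a,c]$ in $S$. By (\ref{act}), the
element $1+a$ acts on $(c+M)/M'\cong S$ as translation by $\partial a$.
Since $c$ commutes with $\Sigma$, the map $\partial\colon J\to S$ is a
map of bimodules. It is therefore either onto or zero.

\smallskip\noindent
{\it Case 1: $\partial$ is onto.} Its kernel $J'$ contains $J^{2}$, so
$\Sigma\oplus J'$ is a subalgebra. The map $1+a\mapsto\partial a$ is a
smooth surjective homomorphism from $1+J$ to $S$ with kernel $1+J'$.
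Hence the component in $S$ can be moved to zero, and
$\cX\cong[(c+M')/(1+J')]$. This is the stack of the problem
$(\Sigma\oplus J',c+M')$ over $\cB$, and $M'$ has smaller rank than $M$.

\smallskip
From now on $\partial=0$, so that $1+J$ fixes the component in $S$.
Writing $s$ for the tautological section of $S$ over $\Tot(S)$, we have
$[J,c+s]\subset M'$ and
\begin{equation}
\label{over}
\cX=[(c+s+M')/(1+J)]\quad\text{over }\Tot(S).
\end{equation}
The endomorphism algebras of $\Tot(S)$ form the centraliser
$\Sigma^{s}$ of $s$ in $\Sigma$. So if $\Tot(S)$ is birational to a base
$\cB'$, in a way that identifies $\Sigma^{s}$ with the bundle of
endomorphism algebras of $\cB'$, then (\ref{over}) is the stack of the
problem
\begin{equation}
\label{new}
(\Sigma^{s}\oplus J,\ c+s+M')\quad\text{over }\cB'.
\end{equation}

\smallskip\noindent
{\it Case 2: $S$ is $\Sigma_{i}$ or $[x_{i},\End(A_{i})]$.} If
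$S=\Sigma_{i}$ and $i$ has type $0$, passing to $\Tot(S)$ changes its
type to $1$. If $S=\Sigma_{i}$ and $i$ has type $1$ or $2$, then $S$ is
a trivial bundle and we only enlarge the affine factor of the base. If
$S=[x_{i},\End(A_{i})]$, the type changes from $1$ to $2$. Each time
$\Tot(S)$ is birational to a base with the same dimensions as $\cB$, and
(\ref{new}) is the problem we need.

\smallskip\noindent
{\it Case 3: $S=\Hom(A_{i},A_{j})$ with $i\neq j$, and one of these
vertices has type $0$ and dimension at least that of the other.} Suppose
first that this vertex is $j$. Form $\cB'$ from $\cB$ by replacing
$\cV_{0}(n_{j})$ by $\cV_{0}(n_{j}-n_{i})$, with tautological bundle
$C$; if $n_{i}=n_{j}$, omit the vertex and put $C=0$. This lowers the
size and preserves the depth. Map $\cB'$ to $\Tot(S)$ by putting
$A_{j}=A_{i}\oplus C$ and taking $s$ to be the inclusion. The composite
$\cB'\to\cB$ is surjective, so all our bundles can be pulled back. Over
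$\cB'$ we have
\begin{equation*}
\Sigma^{s}=\Sigma'\oplus K,\qquad K=\Hom(C,A_{i})\subset\End(A_{j}),
\end{equation*}
where $\Sigma'$ is the bundle of endomorphism algebras of $\cB'$, acting
on $A_{j}$ by block diagonal matrices. A general map $A_{i}\to A_{j}$ is
injective, and every family of injections is locally isomorphic to the
inclusion. So $\Tot(S)$ is birational to the classifying stack of $1+K$
over $\cB'$. By (\ref{over}), $\cX$ is then birational to the quotient
over $\cB'$ of $c+s+M'$ by
\begin{equation*}
(1+J)\rtimes(1+K)=1+J',\qquad J'=K\oplus J.
\end{equation*}
Since $K^{2}=0$, $J'$ is a nilpotent ideal of $\Sigma'\oplus J'$. Since
$K$ commutes with $c$ and $s$, we have $[J',c+s]\subset M'$. Thus
$(\Sigma'\oplus J',c+s+M')$ is a matrix problem over $\cB'$, and it is
the one we need. If the vertex in question is $i$, the same argument
applies with $A_{i}=A_{j}\oplus C$, with $s$ the projection, and with
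$K=\Hom(A_{j},C)$. We note that this construction makes no use of the
inductive hypothesis.

\smallskip\noindent
{\it Case 4: $S=\Hom(A_{i},A_{j})$ with $i\neq j$, and case 3 does not
apply.} Put $f_{l}=\min(e_{l},1)$, and let $\cQ$ be the total space of
$\Hom(A_{i},A_{j})$ over $\cV_{f_{i}}(n_{i})\times\cV_{f_{j}}(n_{j})$.
By lemma \ref{small}, $\cQ$ is Schur. It is also dense and open in the
stack of the problem over $\cV_{0}(n_{i})\times\cV_{0}(n_{j})$ whose
ideal and section are zero and whose bimodule is
\begin{equation*}
\End(A_{i})^{f_{i}}\oplus\End(A_{j})^{f_{j}}\oplus\Hom(A_{i},A_{j}).
\end{equation*}
Here the ideal is zero and both vertices have type $0$, so we may apply
the construction of case 3 to the last summand. We obtain a problem of
depth $g=\hcf(n_{i},n_{j})$ and of size $\max(n_{i},n_{j})$, which is
less than the size of $\cB$. By induction
$\cQ\sim\Aff^{u}\times\cV_{e}(g)$ for some $u$ and $e$, and the vertex
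$\cV_{e}(g)$ is Schur because $\cQ$ is.

The total space of $S$ over $\cV_{e_{i}}(n_{i})\times\cV_{e_{j}}(n_{j})$
is recovered from $\cQ$ by restoring the matrix $y$ at each vertex of
type $2$. It is therefore a vector bundle over $\cQ$ on which the
scalars act trivially, and by lemma \ref{noname} it is birational to the
product of $\cQ$ with an affine space. Hence $\Tot(S)\sim\cB'$, where
$\cB'$ is formed from $\cB$ by replacing the vertices $i$ and $j$ by
$\cV_{e}(g)$ and enlarging the affine factor. The endomorphisms at the
new vertex are the scalars, and they correspond to the scalars on
$A_{i}\oplus A_{j}$; so the bundle of endomorphism algebras of $\cB'$ is
$\Sigma^{s}$. As $\cB'$ has smaller size and the same depth,
(\ref{new}) is the problem we need.
\end{proof}

\begin{theorem}
\label{bimodule}
Let $\Lambda$ be a finite dimensional algebra, and let $h$ be the
highest common factor of the dimensions of its simple modules. Let
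$\Lambda^{\times}$ act by conjugation on a finite dimensional
$\Lambda$-bimodule $M$, and suppose that some element of $M$ commutes
only with the scalars in $\Lambda$. Then
\begin{equation*}
[M/\Lambda^{\times}]\sim[\Mat_{h}^{p}/Gl_{h}],\qquad
\text{where }(p-1)h^{2}=\dim M-\dim\Lambda.
\end{equation*}
\end{theorem}
\begin{proof}
By Wedderburn's principal theorem $\Lambda=\Sigma\oplus J$, where $J$ is
the radical and $\Sigma=\prod_{i}\Mat_{n_{i}}$. The simple
$\Sigma$-bimodules have dimensions $n_{i}n_{j}$, so $p$ is an integer.
Now $[M/\Lambda^{\times}]$ is the stack of the problem $(\Lambda,0+M)$
over $\prod_{i}\cV_{0}(n_{i})$, and it is Schur by semicontinuity. By
lemma \ref{reduction} it is birational to $\Aff^{t}\times\cV_{e}(h)$.

If $h=1$, this is the quotient of an affine space by the trivial action
of $Gl_{1}$, and a dimension count finishes the proof. If $h>1$, then
$e=2$ because the stack is Schur. Comparing dimensions gives
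$t=h+(p-2)h^{2}$, and $t\geq0$ forces $p\geq2$. By (\ref{split}),
$[\Mat_{h}^{p}/Gl_{h}]$ is birational to the total space of
$k[x]\oplus\End(A)^{p-2}$ over $\cV_{2}(h)$. This bundle has rank $t$
and is trivial by lemma \ref{noname}.
\end{proof}

If $\alpha$ is a Schur root of a quiver, we may take
$\Lambda=\prod_{v}\Mat_{\alpha(v)}$ and let $M$ be the space of
representations of dimension vector $\alpha$. This gives the main
theorem of \cite{quiver}.

\section{The main result}
\label{modp2}

We recall the terms in which the theorem of \cite{plane} is stated. A
coherent sheaf $E$ on $\PP$ has \definition{natural cohomology} if each
twist $E(j)$ has at most one non-zero cohomology group. Its
\definition{depth} is the greatest integer dividing its class in the
Grothendieck group, which is free on the classes of $\cO$, $\cO(-1)$ and
$\cO(-2)$. A \definition{representation of the multiplication}
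$\sigma\colon k^{3}\otimes k^{3}\to S^{2}(k^{3})$ is a pair of linear
maps $R(0)\otimes k^{3}\to R(1)$ and $R(1)\otimes k^{3}\to R(2)$ whose
composite factors through $R(0)\otimes S^{2}(k^{3})$. These are the
modules over a finite dimensional algebra. An irreducible component of
the variety of representations of given dimensions is
\definition{left general} if it dominates the space of all linear maps
$R(0)\otimes k^{3}\to R(1)$.

By a \definition{moduli space of sheaves} we mean, up to birational
equivalence, an irreducible component of the moduli space of sheaves
with endomorphism ring $k$, for example a component of a moduli space of
stable sheaves. Its function field is that of an irreducible open
substack $\cM$ of the stack of coherent sheaves, all of whose members
have endomorphism ring $k$. This condition on endomorphisms is implicit
in \cite{plane}, where it is a hypothesis of the theorem on left general
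representations, and it is needed to exclude the symmetric powers of
$\PP$. A \definition{moduli space of vector bundles} is one whose
general member is a stable vector bundle.

Two standard arguments put $\cM$ in the form required by theorem
\ref{bimodule}.

\begin{lemma}
\label{coker}
Let $F_{0}$ and $F_{1}$ be finite direct sums of copies of $\cO$,
$\cO(-1)$ and $\cO(-2)$. Put $\Lambda=\End(F_{0})\times\End(F_{1})$ and
$M=\Hom(F_{1},F_{0})$, and let $M^{\circ}\subset M$ be the open set of
injective maps. Their cokernels form an open substack of the stack of
coherent sheaves. If $\Hom(F_{0},F_{1})=0$, this substack is isomorphic
to $[M^{\circ}/\Lambda^{\times}]$. The same holds in the stack of
modules over a finite dimensional algebra when $F_{0}$ and $F_{1}$ are
finitely generated projective modules.
\end{lemma}
\begin{proof}
In both settings $\Ext^{q}(F_{i},F_{j})=0$ for $q>0$. Hence
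$\Ext^{1}(F_{0},E)=0$ for the cokernel $E$ of a map in $M^{\circ}$. A
family of injective maps has a flat cokernel. Conversely, consider a
flat family with $E$ as one fibre. By cohomology and base change, the
surjection $F_{0}\to E$ extends to a surjection over a neighbourhood.
Its kernel is a flat family with fibre $F_{1}$. Since
$\Ext^{1}(F_{1},F_{1})=0$, the identification of $F_{1}$ with this fibre
extends to an isomorphism over a smaller neighbourhood. So the cokernels
form an open substack, and each family in it comes locally from
$M^{\circ}$.

A homomorphism between two families of cokernels over an affine scheme
lifts to the resolutions, because $\Ext^{1}(F_{0},F_{1})=0$. If
$\Hom(F_{0},F_{1})=0$ the lift is unique, so isomorphisms of cokernels
correspond exactly to conjugations by units of $\Lambda$.
\end{proof}

\begin{lemma}
\label{resolution}
Suppose that $\cM$ contains a sheaf $E$ with natural cohomology whose
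support is not finite. After tensoring by a line bundle, some member of
$\cM$ is the cokernel of an injective map $F_{1}\to F_{0}$, where
$F_{0}$ and $F_{1}$ are as in lemma \ref{coker} and
$\Hom(F_{0},F_{1})=0$.
\end{lemma}
\begin{proof}
Multiplication by a general linear form is injective on $E$, so
$h^{0}(E(j))$ is a non-decreasing function of $j$, and it is positive
for large $j$. If it were always positive it would equal the Hilbert
polynomial, which would then be bounded as $j\to-\infty$ and hence
constant. The support of $E$ is not finite, so we may twist to arrange
that $H^{0}(E(-1))=0$ and $H^{0}(E)\neq0$. Then $E$ and $E(1)$ have no
higher cohomology, and the sequence
$0\to E\otimes\Omega^{1}(1)\to E^{3}\to E(1)\to0$ gives
$H^{2}(E\otimes\Omega^{1}(1))=0$.

Beilinson's theorem \cite{Beilinson} says that any coherent sheaf $E$ on
$\PP$ is quasi-isomorphic to a complex whose term in degree $d$ is
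\begin{equation*}
\bigoplus_{q=0}^{2}H^{d+q}(E\otimes\Omega^{q}(q))\otimes\cO(-q).
\end{equation*}
Since $\Omega^{2}(2)=\cO(-1)$, the vanishing just obtained leaves only
the degrees $-1$ and $0$. So $E$ is the cokernel of an injective map
between sums of our three line bundles.

Among all such resolutions of members of $\cM$, choose one with $F_{0}$
of least rank. A general map $F_{1}\to F_{0}$ is then injective with
cokernel in $\cM$. If $F_{0}$ and $F_{1}$ had a line bundle as a common
summand, a general map would have a non-zero scalar entry, and row and
column operations would cancel that summand. So they have none. Now
$\cO$ does not occur in $F_{1}$, since it would map to zero. Nor does
$\cO(-2)$ occur in $F_{0}$: it would be a summand of the cokernel, and
hence the whole of it, whereas the Euler characteristic is positive on
$\cM$. As $\cO(-1)$ occurs on at most one side, $\Hom(F_{0},F_{1})=0$.
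\end{proof}

\begin{theorem}
\label{main}
Consider a moduli space of sheaves of depth $h$ on $\PP$ whose general
member has natural cohomology. It is birational to a moduli space of
left general representations of $\sigma$. It is also birational to the
space of $p$-tuples of $h$ by $h$ matrices modulo simultaneous
conjugation, where $(p-1)h^{2}+1$ is its dimension. These conclusions
apply to every moduli space of vector bundles over $\PP$.
\end{theorem}
\begin{proof}
A sheaf with finite support and endomorphism ring $k$ is the structure
sheaf of a point. Here the moduli space is $\PP$, with $h=1$ and $p=2$.
A left general representation of dimensions $(1,1,1)$ is a pair of
proportional non-zero linear forms on $k^{3}$, so these too have moduli
space $\PP$.

In every other case take $F_{0}$ and $F_{1}$ from lemma
\ref{resolution}; twisting changes neither the moduli space nor the
depth. By lemma \ref{coker}, $\cM$ and $[M^{\circ}/\Lambda^{\times}]$
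are irreducible open substacks of the stack of coherent sheaves. They
meet, so $\cM\sim[M/\Lambda^{\times}]$, and a general element of $M$
commutes only with scalars. The dimensions of the simple
$\Lambda$-modules are the multiplicities of the line bundles in $F_{0}$
and $F_{1}$. Up to sign these are the non-zero coordinates of
$[F_{0}]-[F_{1}]$ in the Grothendieck group, so their highest common
factor is $h$. Theorem \ref{bimodule} now gives
\begin{equation}
\label{final}
\cM\sim[\Mat_{h}^{p}/Gl_{h}],
\end{equation}
and the assertion about matrices follows on taking function fields.

For the assertion about representations, consider the left exact functor
\begin{equation*}
F\mapsto\hat{F}=(H^{0}(F),H^{0}(F(1)),H^{0}(F(2))).
\end{equation*}
It takes $\cO$, $\cO(-1)$ and $\cO(-2)$ to the projective
representations $(k,k^{3},S^{2}(k^{3}))$, $(0,k,k^{3})$ and $(0,0,k)$ of
$\sigma$, and is bijective on the homomorphisms between them. By lemma
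\ref{coker} for $\hat{F}_{0}$ and $\hat{F}_{1}$, the stack
$[M^{\circ}/\Lambda^{\times}]$ is open in the stack of representations
of $\sigma$, and is therefore dense in one component. Forgetting the
third space turns $\hat{F}_{i}$ into a projective representation
$\bar{F}_{i}$ of the quiver with two vertices and three parallel arrows.
The map $M\to\Hom(\bar{F}_{1},\bar{F}_{0})$ deletes the columns
belonging to $\cO(-2)$, so it is onto, and it takes $M^{\circ}$ to
injective maps. By the first part of lemma \ref{coker}, the resulting
cokernels are dense among all linear maps $R(0)\otimes k^{3}\to R(1)$.
Thus the component is left general.

For the last assertion we quote, as \cite{plane} does, the known fact
that a general stable vector bundle has natural cohomology. For line
bundles this is clear. In rank at least $2$, a general stable sheaf on
$\PP$ with given Chern classes has at most one non-zero cohomology group
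\cite{GH}; see also \cite{HL}. We apply this to each twist. By Serre
vanishing and duality, only finitely many twists impose a condition on a
bounded family of vector bundles.
\end{proof}

Because (\ref{final}) is an equivalence of stacks, it also yields the
family described after the main theorem of \cite{plane}. The universal
sheaf pulls back to a $Gl_{h}$-equivariant family of weight $1$ over a
dense open subset of $\Mat_{h}^{p}$, and the map from this subset to the
moduli space is dominant with the orbits as its fibres.

The consequences for rationality follow as before. For $h=1$ the moduli
space is rational. For $h>1$ we have $p\geq2$, and by lemma
\ref{noname} the moduli space is birational to the product of an affine
space with the space of pairs of $h$ by $h$ matrices modulo conjugation.
The results surveyed in \cite{LeBruyn} therefore make it rational for
$h\leq4$, stably rational for $h$ dividing $420$, and retract rational
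for square-free $h$. The recent preprint \cite{Belmans} adds $h=5$ to
the rational cases.

\end{document}
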